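# A short proof of continuity of the Lyapunov exponent for analytic quasiperiodic operators.

Claude

*Autonomous unpublished manuscript*

## 1 Introduction.

This paper gives a short proof of the continuity theorem of Bourgain and Jitomirskaya [5]. Let $\mathbb T=\mathbb R/\mathbb Z$ and let $v:\mathbb T\to\mathbb R$ be real analytic. For an energy $E$ and a frequency $\omega\in\mathbb R$, define

$$A(x,E)=\begin{pmatrix} v(x)-E&-1\\ 1&0\end{pmatrix},\qquad M_N(E,x,\omega)=A(x+N\omega,E)\cdots A(x+\omega,E), \tag{1.1}$$

with $M_0=I$, and

$$L_N(E,\omega)=\frac1N\int_{\mathbb T}\log\|M_N(E,x,\omega)\|\,dx .$$

Here $\|\cdot\|$ is the Euclidean operator norm. Since $NL_N$ is subadditive, $L_N$ converges to $L=\inf_N L_N$, the Lyapunov exponent.

**THEOREM 1** *For every real analytic $v$ the following hold.*

- *For each $\omega\in\mathbb R$, the function $E\mapsto L(E,\omega)$ is continuous.*

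- *The function $(E,\omega)\mapsto L(E,\omega)$ is continuous at each point $(E_0,\omega_0)$ with $\omega_0$ irrational.*

**Remark.** The frequencies approaching $\omega_0$ in the second statement are arbitrary, and may be rational. The irrationality of $\omega_0$ cannot be dropped [5].

The $M_N$ are the transfer matrices of the Schrödinger operator

$$(H_x\Psi)(n)=\Psi(n+1)+\Psi(n-1)+v(x+n\omega)\Psi(n). \tag{1.2}$$

For strongly Diophantine $\omega$ and positive $L$, Hölder continuity in $E$ is due to Goldstein and Schlag [6], who combined large deviation estimates with their avalanche principle. The proof of Theorem 1 in [5] uses the same two tools, within an induction over scales adapted to the continued fraction of $\omega$. That method was extended to general analytic $2\times2$ cocycles [9], to several frequencies [3], and to certain Gevrey classes (see [14] and its references). For $C^\infty$ cocycles continuity can fail [15].

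The work closest to ours is that of Avila, Jitomirskaya and Sadel [2], which treats analytic cocycles of any dimension. For $L>0$ they show that the cocycle is dominated on almost every nearby line $\operatorname{Im}z=y$, and they return to $y=0$ by convexity. Their proof uses a capacity estimate for Brownian motion, continued fractions, uniform upper bounds from unique ergodicity, a cone field criterion, and continuity of the exponent at dominated cocycles. They describe their choice of complex phases as close in spirit to a second proof of Theorem 1 in the appendix of [3]. We know that appendix only through their account.

We keep from [2] the idea of passing to a good horizontal line and returning by convexity. The five tools just listed are replaced by one estimate for Fourier coefficients and one inequality for three matrices. There is no large deviation theorem, avalanche principle or induction over scales, and the cases $L=0$ and $L>0$ are not distinguished.

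Other ingredients also have a history. Complex phases were used by Herman [7] and by Sorets and Spencer [13], and convexity in $y$ is central to Avila's global theory [1]. Controlling low Fourier modes by almost invariance and high modes by subharmonicity goes back to Bourgain and Goldstein [4]. The expression $2L_{2N}-L_N$ comes from [6, 5].

As in [5], the theorem allows one to compute $L$ from periodic operators.

**COROLLARY 2** *If $\omega_n\to\omega_0$ and $\omega_0$ is irrational, then $L(E,\omega_n)\to L(E,\omega_0)$ uniformly for bounded $E$.*

**Proof.** Otherwise, along a subsequence, there are $E_n\to E_0$ for which $L(E_n,\omega_n)-L(E_n,\omega_0)$ stays away from $0$. By Theorem 1 both terms tend to $L(E_0,\omega_0)$. ∎

In Section 2 we show that $\frac1N\log\|M_N\|$ is uniformly close to its mean on most horizontal lines. In Section 3 we bound the exponent on any such line from below, using only $M_N$ and $M_{2N}$. Section 4 combines the two into a single inequality, which gives Theorem 1. Only textbook facts about subharmonic functions and Fourier series are assumed.

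Throughout, $E$ lies in a fixed bounded set. We choose $\rho,B>0$ so that $v$ extends holomorphically to the strip $\{z\in\mathbb C/\mathbb Z:|\operatorname{Im}z|<3\rho\}$ and $\log\|A(z,E)\|\le B$ there. Constants $C$ depend only on $\rho$ and $B$. We omit $E$ and $\omega$ from the notation when they are fixed.

## 2 Uniform deviations on horizontal lines.

On a single line, the Fourier coefficients of a bounded subharmonic function are $O(1/|k|)$ (see [4]), which is not summable. The main point is that averaging over the height of the line improves this to $O(1/k^2)$. This is an explicit version of the familiar compactness of subharmonic functions in $W^{1,1}_{\rm loc}$ (cf. [8], §3.2). Write

$$\hat u(k,y)=\int_{\mathbb T}u(x+iy)e^{-2\pi ikx}\,dx .$$

**LEMMA 3** *Let $u$ be continuous and subharmonic on $\{z\in\mathbb C/\mathbb Z:|\operatorname{Im}z|<3\rho\}$, with $0\le u\le B$. Then*

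$$|\hat u(0,y)-\hat u(0,0)|\le \frac B\rho\,|y|\qquad(|y|\le\rho), \tag{2.1}$$

$$\int_{-\rho}^{\rho}|\hat u(k,y)|\,dy\le\frac{B}{2\pi^2\rho\,k^2}\qquad(k\ne0). \tag{2.2}$$

**Proof.** Let $\ell(y)=B(|y|/\rho-1)$, a convex function. The subharmonic function $w(x+iy)=\max(u(x+iy),\ell(y))$ equals $u$ for $|y|\le\rho$ and equals $\ell$ for $2\rho\le|y|<3\rho$. Continue it by $\ell$ to a subharmonic function on the whole cylinder $\mathbb C/\mathbb Z$. Then $\mu=\Delta w$ is a positive measure supported in $|y|\le2\rho$.

Let $\mu_k$ be the projection of the complex measure $e^{-2\pi ikx}\mu$ to the $y$-axis, and put $w_k(y)=\hat w(k,y)$. Testing $\Delta w=\mu$ against $\varphi(y)e^{-2\pi ikx}$, with $\varphi\in C_c^\infty(\mathbb R)$, gives

$$w_k''-(2\pi k)^2w_k=\mu_k \tag{2.3}$$

in the sense of distributions.

For $k=0$ this says that $w_0$ is convex. Since $w_0=\ell$ for $|y|\ge2\rho$, its slope increases from $-B/\rho$ to $B/\rho$. This proves (2.1) and shows that $\mu$ has total mass $2B/\rho$. In particular, every $\mu_k$ has total variation at most $2B/\rho$.

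For $k\neq0$, the function $w_k$ vanishes for $|y|\ge2\rho$. Put $a=2\pi|k|$ and $G(y)=e^{-a|y|}/(2a)$, so that $G''-a^2G=-\delta_0$ and $\int G=a^{-2}$. Convolving (2.3) with $G$ gives $w_k=-G*\mu_k$. Hence $\int|w_k|\le a^{-2}\cdot2B/\rho$, which proves (2.2). ∎

We apply the lemma to

$$u_N(z)=\frac1N\log\|M_N(z)\| .$$

This function is continuous, and it is subharmonic because $M_N$ is holomorphic. Since $\det A=1$, we have $0\le u_N\le B$ and $\|A^{-1}\|=\|A\|$. The identity $M_N(z+\omega)=A(z+(N+1)\omega)\,M_N(z)\,A(z+\omega)^{-1}$ then gives

$$|u_N(z+\omega)-u_N(z)|\le\frac{2B}{N}. \tag{2.4}$$

Define

$$L_N^y=\hat u_N(0,y),\qquad L^y=\lim_{N\to\infty}L_N^y,\qquad D_N(y)=\max_{x\in\mathbb T}|u_N(x+iy)-L_N^y| ,$$

where the limit again exists by subadditivity. By (2.1), for $|y|\le\rho$,

$$|L_N^y-L_N|\le \frac B\rho|y|,\qquad |L^y-L|\le\frac B\rho|y|. \tag{2.5}$$

The frequency will enter our estimates only through

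$$S_K(\omega)=\sum_{k=1}^K\frac1{|\sin\pi k\omega|}\in[1,\infty].$$

For each $K$, this function is finite and continuous in a neighborhood of any irrational number.

**LEMMA 4** *Let $N,K\ge1$, $S_K(\omega)<\infty$ and $h=\rho/\sqrt K$. Then*

$$\frac1h\int_0^hD_N(y)\,dy\le C\Big(\frac1{\sqrt K}+\frac{S_K(\omega)}N\Big). \tag{2.6}$$

**Proof.** A continuous function on $\mathbb T$ is bounded by the sum of the moduli of its Fourier coefficients, so

$$D_N(y)\le\sum_{k\ne0}|\hat u_N(k,y)| .$$

By (2.4), $|e^{2\pi ik\omega}-1|\,|\hat u_N(k,y)|\le2B/N$. Hence the terms with $0<|k|\le K$ add up to at most $2BS_K(\omega)/N$, for every $y$. By (2.2), the average over $[0,h]$ of the remaining terms is at most

$$\frac1h\sum_{|k|>K}\frac B{2\pi^2\rho\,k^2}\le\frac{B}{\pi^2\rho\,hK}=\frac{B}{\pi^2\rho^2\sqrt K}.\qquad ∎$$

## 3 A lower bound from two scales.

The next inequality is the matrix form of the four-point inequality of strong hyperbolicity [10], in the case of hyperbolic 3-space. Relations between such geometry and the avalanche principle are studied in [11, 12]. We give a direct proof.

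**LEMMA 5** *For $X,Y,Z\in SL_2(\mathbb C)$,*

$$\|XY\|\,\|YZ\|\le\|XYZ\|\,\|Y\|+\|X\|\,\|Z\|. \tag{3.1}$$

**Proof.** Choose unit row vectors $r,r'$ and unit column vectors $c,c'$ with $|rXYc|=\|XY\|$ and $|r'YZc'|=\|YZ\|$. Let $P$ be the matrix with rows $rX,\ r'$, and let $Q$ be the matrix with columns $c,\ Zc'$. Then

$$PYQ=\begin{pmatrix} rXYc& rXYZc'\\ r'Yc& r'YZc'\end{pmatrix}.$$

The product of the diagonal entries has modulus $\|XY\|\,\|YZ\|$. The product of the other two has modulus at most $\|XYZ\|\,\|Y\|$. The difference of these products is $\det(PYQ)=\det P\det Q$, and by Hadamard's inequality $|\det P|\le\|X\|$ and $|\det Q|\le\|Z\|$. ∎

The following consequence takes the place of the avalanche principle, and of the criteria for uniform hyperbolicity in [2, 16]. It needs no assumption on the size of the matrices or on $\omega$.

**LEMMA 6** *For all $N\ge1$ and $|y|\le\rho$,*

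$$L^y\ge2\min_{x}u_{2N}(x+iy)-\max_xu_N(x+iy)-\frac{\log2}N. \tag{3.2}$$

**Proof.** Put

$$a=\max_x\|M_N(x+iy)\|,\qquad b=\min_x\|M_{2N}(x+iy)\|,\qquad\lambda=\frac b{2a}.$$

The right side of (3.2) is $\frac1N\log\lambda$. Since $L^y\ge0$, we may assume $\lambda>1$.

Fix $z$ with $\operatorname{Im}z=y$ and let $p_m=\|M_{mN}(z)\|$. For $m\ge1$, apply Lemma 5 to

$$X=M_N(z+mN\omega),\qquad Y=M_N(z+(m-1)N\omega),\qquad Z=M_{(m-1)N}(z).$$

Here $XY=M_{2N}(z+(m-1)N\omega)$, $YZ=M_{mN}(z)$ and $XYZ=M_{(m+1)N}(z)$. We get $b\,p_m\le a\,p_{m+1}+a\,p_{m-1}$, that is,

$$p_{m+1}\ge2\lambda p_m-p_{m-1}. \tag{3.3}$$

If $p_m\ge p_{m-1}$, then (3.3) gives $p_{m+1}\ge\lambda p_m\ge p_m$. Since $p_1\ge1=p_0$, it follows that $p_m\ge\lambda^{m-1}$ for all $m\ge1$. This holds for every $z$ on the line, so $L^y_{mN}\ge\frac{m-1}{mN}\log\lambda$. Now let $m\to\infty$. ∎

## 4 Proof of Theorem 1.

**PROPOSITION 7** *For all $N,K\ge1$ and all $\omega$ with $S_K(\omega)<\infty$,*

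$$L(E,\omega)\ge2L_{2N}(E,\omega)-L_N(E,\omega)-C\Big(\frac1{\sqrt K}+\frac{S_K(\omega)}N\Big). \tag{4.1}$$

**Proof.** Let $0\le y\le h=\rho/\sqrt K$. By Lemma 6,

$$L^y\ge2L_{2N}^y-L_N^y-2D_{2N}(y)-D_N(y)-\frac{\log2}N .$$

By (2.5), each of $L^y$, $L^y_{2N}$, $L^y_N$ is within $B/\sqrt K$ of its value at $y=0$. Therefore

$$L\ge2L_{2N}-L_N-\frac{4B}{\sqrt K}-2D_{2N}(y)-D_N(y)-\frac{\log 2}N .$$

Average over $y\in[0,h]$ and apply Lemma 4 at the scales $N$ and $2N$. The last term is absorbed because $S_K\ge1$. ∎

We now prove the second statement of Theorem 1. Each $L_N$ is continuous in $(E,\omega)$, so $L=\inf_NL_N$ is upper semicontinuous. Let $\omega_0$ be irrational and fix $N$ and $K$. The right side of (4.1) is defined and continuous near $(E_0,\omega_0)$. Hence

$$\liminf_{(E,\omega)\to(E_0,\omega_0)}L(E,\omega)\ge2L_{2N}(E_0,\omega_0)-L_N(E_0,\omega_0)-C\Big(\frac1{\sqrt K}+\frac{S_K(\omega_0)}N\Big).$$

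Let $N\to\infty$ and then $K\to\infty$. The right side tends to $L(E_0,\omega_0)$, so $L$ is also lower semicontinuous at $(E_0,\omega_0)$.

For irrational $\omega$, the first statement is contained in the second. For $\omega=p/q$ we have $M_{mq}=M_q^m$. The spectral radius formula and bounded convergence give

$$L(E,p/q)=\frac1q\int_{\mathbb T}\log \operatorname{spr}M_q(E,x,p/q)\,dx ,$$

where $\operatorname{spr}$ denotes the spectral radius. On $SL_2(\mathbb C)$ the spectral radius is continuous and at least $1$, so this integral is continuous in $E$. ∎

**Remark.** We used only that $A$ is holomorphic on the strip, with $\det A=1$ and $\log\|A\|\le B$. The same proof therefore gives joint continuity of $L$ in $(A,\omega)$, at irrational $\omega$, for all bounded holomorphic $SL_2(\mathbb C)$-valued $A$ on a fixed strip, with the supremum norm. This extension is known [9, 2].
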